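# The sharp weighted bound for the Bergman operator on mixed-norm spaces, by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascante, Fàbrega and Ortega found the sharp dependence on $[\omega]_{A_p}$ of the norm of the Bergman operator from $L^{p,2}(\omega)$ to $H^p(\omega)$ on the unit ball. We give a short, complete proof of their theorem. The upper bound rests on completing a square and summing by parts along a finite random walk. It uses no dyadic cubes, stopping times, Calderón–Zygmund decomposition or extrapolation, and no prior bound for the operator. Two explicit examples give sharpness in every dimension.

## 1. Introduction

Let $\mathbb B$ and $\mathbb S$ be the unit ball and sphere of $\mathbb C^n$, with normalized measures $\nu$ and $\sigma$. Unmarked integrals are over $\mathbb S$ with respect to $\sigma$. Write $|E|=\sigma(E)$, $\langle f\rangle_E=|E|^{-1}\int_E f$ and $z\cdot\bar y=\sum z_j\bar y_j$. Balls $B=B(x,\rho)\subset\mathbb S$ refer to the distance $d(x,y)=|1-x\cdot\bar y|^{1/2}\le\sqrt2$, and $cB=B(x,c\rho)$.

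A *weight* is an integrable, a.e. positive function on $\mathbb S$. It belongs to $A_p$ if
$$[\omega]_{A_p}=\sup_B\,\langle\omega\rangle_B\langle\omega^{1-p'}\rangle_B^{p-1}<\infty .$$
The space $L^{p,2}(\omega)$ of functions $\varphi$ on $\mathbb B$ has norm $\|V\varphi\|_{L^p(\omega)}$, where
$$V\varphi(x)^2=\int_0^1|\varphi(rx)|^2\,\frac{2nr^{2n-1}\,dr}{1-r^2}.$$
The space $H^p(\omega)$ consists of the holomorphic functions whose radial limits exist a.e. and belong to $L^p(\omega)$, with the norm of $L^p(\omega)$. The Bergman operator is
$$\mathcal B\varphi(z)=\int_{\mathbb B}\frac{\varphi(\zeta)\,d\nu(\zeta)}{(1-z\cdot\bar\zeta)^{n+1}}.$$

**Theorem** (Cascante–Fàbrega–Ortega [CFO, Theorem 1.1]). *Let $1<p<\infty$ and let $\omega$ be a weight. Then $\mathcal B:L^{p,2}(\omega)\to H^p(\omega)$ is bounded if and only if $\omega\in A_p$. In that case*
$$\|\mathcal B\|\le C(p,n)\,[\omega]_{A_p}^{\max\{1,\,1/(2(p-1))\}}.$$
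*For each $p$ and $n$, the exponent cannot be lowered.*

By duality, as in [Co, CFO], the upper bound is an estimate for the square function
$$Gf(x)^2=\int_0^1|Kf(rx)|^2(1-r)\,dr,\qquad Kf(z)=\int\frac{f(y)\,d\sigma(y)}{(1-z\cdot\bar y)^{n+1}}.$$

### Previous proofs

Sharp $A_p$ bounds for all $p$ are due to Cruz-Uribe, Martell and Pérez [CMP] for the dyadic square function, and to Lerner [Le2] for square functions on $\mathbb R^n$. The proof in [CFO] adapts Lerner's local mean oscillation method to the sphere and then extrapolates. Its sharpness argument passes through unweighted norm asymptotics and is written for $n=1$.

The simplest route I know in the later literature is the sparse domination method of Lacey [La] and Lerner [Le3]. Versions suited to square functions on spaces of homogeneous type are due to Zorin-Kranich [ZK], Lorist [Lo] and Lerner–Lorist–Ombrosi [LLO]. This route has five steps:

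1. construct dyadic cubes on $\mathbb S$;
2. prove an $L^2$ bound;
3. deduce weak type $(1,1)$ by a Calderón–Zygmund decomposition;
4. control truncations and build a sparse family by a stopping-time recursion;
5. prove the weighted bound for the sparse operator.

Di Plinio's recent refinement on $\mathbb R^n$ [DP] has the same outline. For singular integrals and maximal operators, [CDPV] replaces the cubes by Whitney coverings.

Bañuelos and Osękowski [BO] avoid sparse families by using a piecewise Bellman function of four variables, followed by extrapolation. Their result concerns continuous martingales, and its analytic consequences use semigroup $A_p$ characteristics.

### What is new

We replace steps 1–4 by a direct proof of the following inequality.

**Proposition 1.** *For bounded $f\ge0$ and measurable $g\ge0$ on $\mathbb S$,*
$$\int (Gf)^2g\le C(n)\int N,\qquad N(x)=\sup_{B\ni x}\,\langle f\rangle_B^2\langle g\rangle_B .$$

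Bounds of this form are equivalent to sparse form bounds [CDO, Ni], so the novelty lies in the proof. If $a_l,b_l$ are nonnegative martingales, then $(a_l^2b_l)^{1/4}$ is a supermartingale whose decrease controls the squared mean oscillation of $a$. These decreases can be summed by parts (Section 2). Iterated ball averages turn $f$ and $g$ into such martingales (Section 3). Hölder's inequality then gives every exponent (Section 4).

The individual devices have precedents. Concave products of small powers are standard in Bellman function arguments [NTV]. Summing against a running maximum is classical in martingale theory; see [Ga], and [WZ] for related weighted inequalities. To my knowledge, Lemma 2 and its use with iterated ball averages are new.

### Facts used

Besides the reproducing properties of the Cauchy and Bergman kernels, we use three textbook facts.

* **(F1)** The function $d$ is a metric. The measure $|B(x,\rho)|$ is independent of $x$ and comparable to $\min(\rho,1)^{2n}$ [Ru, §5.1].
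* **(F2)** For any weight $w$ and $1<s<\infty$, the operator
$$M_wh(x)=\sup_{B\ni x}\frac1{w(3B)}\int_B|h|w$$
is bounded on $L^s(w)$, with a bound depending only on $s$. This follows from Vitali's covering lemma and Marcinkiewicz interpolation. Because of the factor $3$, no doubling constant enters.
* **(F3)** A holomorphic $F$ with $\sup_{s<1}\int|F(sx)|\,d\sigma(x)<\infty$ has radial limits a.e. [Ru, §5.6].

Implicit constants depend only on $n$ and, from Section 4 on, the Lebesgue exponent.

## 2. A martingale lemma

Write $\mathbb E_l$ for conditional expectation at time $l$.

**Lemma 2.** *Let $(a_l)_{l=0}^J$ and $(b_l)_{l=0}^J$ be bounded nonnegative martingales for the same filtration. For $1\le m\le J$,*
$$\sum_{l=0}^{J-m}\mathbb E\Big[b_l\big(\mathbb E_l|a_{l+m}-a_l|\big)^2\Big]\le 32\,m\;\mathbb E\max_{l<J}a_l^2b_l .$$

*Proof.* Put $Y_l=(a_l^2b_l)^{1/4}$. For $s,t\ge0$,
$$2s^2+t^4+1-4st=2(s-t)^2+(t^2-1)^2\ge(s-t)^2+(t-1)^2\ge\tfrac12(s-1)^2 .$$
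On $\{Y_l>0\}$ take $s^2=a_{l+m}/a_l$ and $t^4=b_{l+m}/b_l$. Then $\mathbb E_ls^2=\mathbb E_lt^4=1$, so $\mathbb E_l(s-1)^2\le8(1-\mathbb E_l[st])$. By Cauchy–Schwarz, as in the usual comparison of total variation and Hellinger distances,
$$\big(\mathbb E_l|s^2-1|\big)^2\le\mathbb E_l(s+1)^2\;\mathbb E_l(s-1)^2\le32\,(1-\mathbb E_l[st]).$$
Since $st=Y_{l+m}/Y_l$, this shows that $\mathbb E_l(Y_l-Y_{l+m})\ge0$ and
$$b_l\big(\mathbb E_l|a_{l+m}-a_l|\big)^2\le32\,Y_l^3\;\mathbb E_l(Y_l-Y_{l+m}).\tag{1}$$
On $\{Y_l=0\}$, both the left side and $Y_{l+m}$ vanish a.s., so these conclusions hold there too.

We may therefore replace $Y_l^3$ in (1) by $W_l=\max_{i\le l}Y_i^3$, and move $W_l$ inside $\mathbb E_l$. Put $L=J-m$, and $W_l=0$ for $l<0$. Since $W_l$ is nondecreasing, summation by parts gives
$$\sum_{l=0}^LW_l(Y_l-Y_{l+m})\le\sum_{l=0}^L(W_l-W_{l-m})Y_l\le mW_L\max_{l\le L}Y_l=m\max_{l\le L}Y_l^4 .$$
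Take expectations. ∎

## 3. Proof of Proposition 1

By monotone convergence we may assume that $g$ is bounded. Put
$$\rho_l=2\cdot4^{-l},\qquad B_l(x)=B(x,\rho_l),\qquad T_lh(x)=\langle h\rangle_{3B_l(x)} .$$
Note that $B_0(x)=\mathbb S$. By (F1), $T_l$ has a symmetric kernel, so it preserves integrals.

Fix an integer $J\ge1$. Set $u_J=f$, $v_J=g$ and, going downwards,
$$u_l=T_lu_{l+1},\qquad v_l=T_lv_{l+1}.$$
For $0\le l<j\le J$, consider the mean oscillation
$$O_{l,j}(x)=\big\langle\,|u_j-\langle u_j\rangle_{B_l(x)}|\,\big\rangle_{B_l(x)} .$$

### Step 1. Summing the oscillations

We claim that for $1\le m\le J$,
$$\sum_{l=0}^{J-m}\int O_{l,l+m}^2\,g\lesssim m\int N.\tag{2}$$

Let $X_0,\dots,X_J$ be the Markov chain in which $X_0$ has law $\sigma$ and $X_{l+1}$ is uniform in $3B_l(X_l)$. Every $X_l$ has law $\sigma$. The sequences
$$a_l=u_l(X_l)=\mathbb E_lf(X_J),\qquad b_l=v_l(X_l)=\mathbb E_lg(X_J)$$
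are martingales.

For $l<j$, let $P_{l,j}^y$ be the density of $X_j$ given $X_l=y$. It is obtained from $\mathbf 1_{3B_l(y)}/|3B_l(y)|$ by applying in turn the averages $T_i$ with $l<i<j$. Their radii add up to less than $\sum_{i>l}3\rho_i=\rho_l$. Hence
$$\mathbf 1_{2B_l(y)}\le|3B_l(y)|\,P_{l,j}^y\le\mathbf 1_{4B_l(y)}.\tag{3}$$

The upper bound in (3), with $j=J$, shows that $B=4B_l(X_l)$ contains $X_J$ a.s., and that $a_l\lesssim\langle f\rangle_B$ and $b_l\lesssim\langle g\rangle_B$. Thus
$$\mathbb E\max_{l<J}a_l^2b_l\lesssim\mathbb E\,N(X_J)=\int N.$$

The lower bound in (3) gives $\langle g\rangle_{B_l(y)}\lesssim v_l(y)$. For $x\in B_l(y)$ we have $B_l(x)\subset2B_l(y)$, so it also gives
$$O_{l,j}(x)\le2\big\langle|u_j-u_l(y)|\big\rangle_{B_l(x)}\lesssim D(y):=\int|u_j-u_l(y)|\,P_{l,j}^y .$$
Since $D(X_l)=\mathbb E_l|a_j-a_l|$, Fubini's theorem yields
$$\int O_{l,j}^2\,g=\int\langle O_{l,j}^2\,g\rangle_{B_l(y)}\,d\sigma(y)\lesssim\int D^2v_l=\mathbb E\Big[b_l\big(\mathbb E_l|a_j-a_l|\big)^2\Big].$$
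Now (2) follows from Lemma 2.

### Step 2. Bounding $Kf$ by the oscillations

Fix $x\in\mathbb S$, $0\le k<J$, and $r$ with $16^{-k-1}<1-r\le16^{-k}$. We claim that
$$(1-r)\,\big|Kf(rx)-\langle f\rangle_{\mathbb S}\big|\lesssim\sum_{l=0}^k\ \sum_{j=k+1}^J4^{\,l-j}\,O_{l,j}(x).\tag{4}$$
The left side equals $|\int\phi f|$, where
$$\phi(y)=(1-r)\big((1-rx\cdot\bar y)^{-n-1}-1\big).$$
By the mean value property, $\int\phi=0$.

Put $R(y)=\rho_k+d(x,y)$ and $\Phi=\rho_k^2R^{-2n-2}$. We need the usual kernel estimates
$$|\phi|\lesssim\Phi,\qquad|\phi(y)-\phi(y')|\lesssim\frac{d(y,y')}{\rho_k}\,\Phi(y)\quad\text{if }d(y,y')\le\rho_k .\tag{5}$$
The first holds because $R\le4$ and $|1-rx\cdot\bar y|\approx(1-r)+d(x,y)^2\approx R(y)^2$. For the second, note that $R(y')\approx R(y)$ and that Euclidean distance is at most $\sqrt2\,d$. Thus
$$|x\cdot\bar y-x\cdot\bar y'|\le|x-y|\,|y-y'|+|1-y\cdot\bar y'|\le2R(y)\,d(y,y').$$
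Now use $|\xi^{-n-1}-\eta^{-n-1}|\le(n+1)|\xi-\eta|/\min(|\xi|,|\eta|)^{n+2}$ and $R\ge\rho_k$.

Telescoping gives $f=u_{k+1}+\sum_{j=k+2}^J(u_j-T_{j-1}u_j)$. By the symmetry of $T_{j-1}$,
$$\int\phi f=\sum_{j=k+1}^J\int\phi_ju_j,\qquad\phi_{k+1}=\phi,\quad\phi_j=\phi-T_{j-1}\phi\ \ (j\ge k+2).$$
Each $\phi_j$ has mean zero, and $|\phi_j|\lesssim4^{k-j}\Phi$ by (5).

Write $B_i=B_i(x)$. If $i\le k$ is the largest index with $y\in B_i$, then $R(y)\ge\rho_i/4$. Therefore
$$\Phi\lesssim\sum_{i=0}^k16^{i-k}\,\frac{\mathbf 1_{B_i}}{|B_i|}.$$
Let $c_j=\langle u_j\rangle_{B_k}$. Comparing averages over consecutive balls, as in the standard BMO estimate, gives $\langle|u_j-c_j|\rangle_{B_i}\lesssim\sum_{l=i}^kO_{l,j}(x)$. Hence
$$\Big|\int\phi_ju_j\Big|\lesssim4^{k-j}\int\Phi\,|u_j-c_j|\lesssim4^{k-j}\sum_{l=0}^k16^{l-k}O_{l,j}(x)\le\sum_{l=0}^k4^{l-j}O_{l,j}(x).$$
Summing over $j$ proves (4).

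### Step 3. Conclusion

The coefficients in (4) have sum less than $1$. Square (4), apply Cauchy–Schwarz, integrate against $dr/(1-r)$, and sum over $k<J$. Each pair $l<j$ occurs for $j-l$ values of $k$, so
$$\int_0^{1-16^{-J}}|Kf(rx)|^2(1-r)\,dr\lesssim\langle f\rangle_{\mathbb S}^2+\sum_{m=1}^Jm4^{-m}\sum_{l=0}^{J-m}O_{l,l+m}(x)^2 .$$
Integrate against $g$. By (2), the result is at most a constant times $\big(1+\sum_m m^24^{-m}\big)\int N$. Let $J\to\infty$. ∎

## 4. The weighted bound for $G$

**Proposition 3.** *If $1<q<\infty$, $w\in A_q$ and $f$ is bounded, then*
$$\|Gf\|_{L^q(w)}\lesssim[w]_{A_q}^{\max\{1/2,\,1/(q-1)\}}\|f\|_{L^q(w)} .$$

*Proof.* Write $\|\cdot\|$ for the norm of $L^q(w)$. Put $A=[w]_{A_q}$ and $\tau=w^{1-q'}$, so that $w^{1/q}\tau^{1/q'}=1$. By sublinearity we may assume $f\ge0$ and $\|f\|=1$.

Let $\alpha=M_\tau(f/\tau)$. Then $\|\alpha\|_{L^q(\tau)}\lesssim1$ by (F2). On any ball $B$ we have $\langle f\rangle_B\lesssim\langle\tau\rangle_{3B}\,\alpha$ and, for $h\ge0$, $\langle hw\rangle_B\lesssim\langle w\rangle_{3B}M_wh$. Consequently
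$$\langle f\rangle_B^{q-1}\langle w\rangle_{3B}\lesssim A\alpha^{q-1},\qquad\langle f\rangle_B^{q-1}\langle hw\rangle_B\lesssim A\alpha^{q-1}M_wh\qquad\text{on }B.\tag{6}$$

We first recover Buckley's bound [Bu] for $Mh(x)=\sup_{B\ni x}\langle|h|\rangle_B$, by Lerner's argument [Le1]. Averaging the first inequality in (6) over $B$ gives $(Mf)^{q-1}\lesssim A\,M_w(\alpha^{q-1}/w)$. Taking $L^{q'}(w)$ norms and using (F2), we obtain the first of the estimates
$$\|Mf\|\lesssim A^{1/(q-1)},\qquad\|Mh\|_{L^{q'}(\tau)}\lesssim A\,\|h\|_{L^{q'}(\tau)} .\tag{7}$$
This argument did not use the boundedness of $f$. The second estimate is the same statement for $(q',\tau)$, since $[\tau]_{A_{q'}}=A^{q'-1}$.

Let $F=\min(Gf,\lambda)$, so that $\|F\|<\infty$. It suffices to bound $\|F\|$ uniformly in $\lambda>0$.

*Case $q\le3$.* Take $g=F\,(Mf)^{q-3}w$. Since $Mf\ge\langle f\rangle_B$ on $B$, we have $\langle f\rangle_B^2\langle g\rangle_B\le\langle f\rangle_B^{q-1}\langle Fw\rangle_B$. Proposition 1, (6) and Hölder's inequality give
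$$\int F^3(Mf)^{q-3}w\lesssim A\int\alpha^{q-1}M_wF\le A\,\|\alpha\|_{L^q(\tau)}^{q-1}\|M_wF\|\lesssim A\|F\| .$$
By Hölder's inequality again and (7),
$$\|F\|^3\le\|Mf\|^{3-q}\int F^3(Mf)^{q-3}w\lesssim A^{2/(q-1)}\|F\| .$$
Thus $\|F\|\lesssim A^{1/(q-1)}$.

*Case $q>3$.* Put $s=(q-1)/2$ and $h=F^{q-1}w$, so that $1<s<q$ and $\|h\|_{L^{q'}(\tau)}=\|F\|^{q-1}$. Take
$$g=F^{q-2}w=(F^sw)^{1/s}\,h^{1-1/s}.$$
By Hölder's inequality and (6), on $B$ we have
$$\langle f\rangle_B^2\langle g\rangle_B\le\big(\langle f\rangle_B^{q-1}\langle F^sw\rangle_B\big)^{1/s}\langle h\rangle_B^{1-1/s}\lesssim A^{1/s}\alpha^2\,\big(M_w(F^s)\big)^{1/s}(Mh)^{1-1/s}.$$
Apply Proposition 1, then Hölder's inequality with exponents $q/2$, $q$, $q/(q-3)$, and finally (F2) and (7):
$$\|F\|^q\lesssim A^{1/s}\,\|\alpha\|_{L^q(\tau)}^2\,\|M_w(F^s)\|_{L^{q/s}(w)}^{1/s}\,\|Mh\|_{L^{q'}(\tau)}^{1-1/s}\lesssim A\,\|F\|^{q-2}.$$
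Thus $\|F\|\lesssim A^{1/2}$. ∎

## 5. Proof of the Theorem

### The upper bound

Let $\omega\in A_p$, $q=p'$ and $w=\omega^{1-p'}$. Then $[w]_{A_q}=[\omega]_{A_p}^{1/(p-1)}$, so the factor in Proposition 3 equals
$$\Gamma=[\omega]_{A_p}^{\max\{1,\,1/(2(p-1))\}}.$$
Let $\varphi\in L^{p,2}(\omega)$. Since $L^p(\omega)\subset L^1$ and $\int_{\mathbb B}|\varphi|\,d\nu\le\int V\varphi$, the function $\mathcal B\varphi$ is well defined and holomorphic. For bounded $f$ and $\frac12\le s<1$, Fubini's theorem gives
$$\int\mathcal B\varphi(sx)\,\overline{f(x)}\,d\sigma(x)=\int_{\mathbb B}\varphi(z)\,\overline{Kf(sz)}\,d\nu(z).\tag{8}$$
Since $1-r\le1-sr$, we have $\int_0^1|Kf(srx)|^2(1-r)\,dr\le2\,Gf(x)^2$. By Cauchy–Schwarz in $r$, the modulus of (8) is at most a constant times $\int V\varphi\cdot Gf$. By Hölder's inequality and Proposition 3,
$$\int V\varphi\cdot Gf\lesssim\Gamma\,\|\varphi\|_{L^{p,2}(\omega)}\|f\|_{L^q(w)} .$$
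Bounded functions are dense in $L^q(w)$, so $\|\mathcal B\varphi(s\,\cdot)\|_{L^p(\omega)}\lesssim\Gamma\|\varphi\|_{L^{p,2}(\omega)}$ uniformly in $s$. The radial limits exist by (F3), and they satisfy the same bound by Fatou's lemma.

### Necessity of $A_p$

This is a one-ball version of the standard testing argument [CF]. Suppose that $\mathcal B$ is bounded. Fix $\Lambda=\Lambda(n)$ so large that $\operatorname{Re}(1+\varepsilon)^{-n-1}\ge\frac12$ whenever $|\varepsilon|\le4/\Lambda$.

Let $B$ be a ball. We may assume that its radius $\rho$ is at most $2$. Put
$$I=\{r\in(0,1):\ \Lambda\rho^2<(1-r)/r<2\Lambda\rho^2\}.$$
This interval has length comparable to $\rho^2$, and on it $r\approx1$ and $1-r\approx\rho^2$. For $r\in I$ and $x,y\in B$,
$$1-rx\cdot\bar y=(1-r)(1+\varepsilon),\qquad|\varepsilon|=\frac r{1-r}\,d(x,y)^2\le\frac4\Lambda .$$

Let $h\ge0$ be bounded and vanish outside $B$, and set $\varphi(ry)=\mathbf 1_I(r)h(y)$. Then $V\varphi\approx h$, and $\operatorname{Re}\mathcal B\varphi\gtrsim\langle h\rangle_B$ on $B$. Hence
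$$\langle h\rangle_B^p\,\omega(B)\lesssim\|\mathcal B\|^p\int_Bh^p\omega .$$
Choose $h=\min(\omega^{1-p'},\lambda)\mathbf 1_B$, for which $h^p\omega\le h$. Then $\langle h\rangle_B^{p-1}\langle\omega\rangle_B\lesssim\|\mathcal B\|^p$. Letting $\lambda\to\infty$ gives $[\omega]_{A_p}\lesssim\|\mathcal B\|^p$.

### Sharpness

As in [Bu], we use power weights. Let $e_1=(1,0,\dots,0)$. For small $\delta>0$ put
$$w(x)=|1-x_1|^{\delta-n}=d(x,e_1)^{2\delta-2n},\qquad E=\{x\in\mathbb S:|1-x_1|<e^{-1/\delta}\}.$$
By (F1) and the layer-cake formula, $w(B(e_1,\rho))\approx\min(\rho,1)^{2\delta}/\delta$. In particular $w(E)\approx w(\mathbb S)$.

Consider a ball $B$ of radius $\rho\le2$. If its center is at distance at least $2\rho$ from $e_1$, then $w$ is comparable to a constant on $B$. Otherwise $B\subset B(e_1,3\rho)$. In both cases $\langle w\rangle_B\lesssim\delta^{-1}\inf_Bw$. Therefore
$$[w]_{A_p}\lesssim\delta^{-1},\qquad[w^{1-p}]_{A_p}=[w]_{A_{p'}}^{p-1}\lesssim\delta^{-(p-1)} .\tag{9}$$

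**Example 1: for $\omega=w$ we have $\|\mathcal B\|\gtrsim\delta^{-1}$.** Let
$$\varphi(z)=(1-|z|^2)\Big(\frac1{1-z_1}-\frac1{1-\bar z_1}\Big)=(1-|z|^2)\sum_{k\ge1}(z_1^k-\bar z_1^k).$$
With $t=1-r$ and $\theta=|1-x_1|$, we have $|\varphi(rx)|\lesssim t\theta/(t+\theta)^2$. Hence
$$V\varphi(x)^2\lesssim\int_0^\infty \frac{t\theta^2\,dt}{(t+\theta)^4}\le\frac16 .$$

On $L^2(\nu)$, the operator $\mathcal B$ is the orthogonal projection onto the holomorphic functions. By orthogonality of monomials on spheres, it annihilates $(1-|z|^2)\bar z_1^k$ for $k\ge1$, and it maps $(1-|z|^2)z_1^k$ to $c_kz_1^k$, where
$$c_k=\frac{\int_0^1(1-r^2)r^{2k+2n-1}\,dr}{\int_0^1r^{2k+2n-1}\,dr}=\frac1{n+k+1}.$$
The partial sums of the series for $\varphi$ are uniformly bounded, so
$$\mathcal B\varphi(z)=\sum_{k\ge1}\frac{z_1^k}{n+k+1}=\log\frac1{1-z_1}+O(1).$$
Thus $|\mathcal B\varphi|\gtrsim\delta^{-1}$ a.e. on $E$. Since $w(E)\approx w(\mathbb S)$, the claim follows.

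**Example 2: for $\omega=w^{1-p}$ we have $\|\mathcal B\|\gtrsim\delta^{-1/2}$.** The function $f(z)=(1-z_1)^i$, with $i=\sqrt{-1}$, is holomorphic in $\mathbb B$ and satisfies $|f|\approx1$. The kernel of $K$ is obtained by applying $1+\frac1n\sum z_j\partial_j$ to the Cauchy kernel $(1-z\cdot\bar y)^{-n}$, which reproduces $f$. Therefore
$$Kf(z)=f(z)\Big(1-\frac{iz_1}{n(1-z_1)}\Big).$$

Let $\Omega=\{rx:\ x\in E,\ e^{-1/\delta}<1-r<1/(8n)\}$. For $z=rx\in\Omega$ we have $|1-z_1|\le2(1-r)\le1/(4n)$, and so $|Kf(z)|\gtrsim(1-r)^{-1}$. Define
$$\varphi(rx)=w(x)\,\frac{Kf(rx)}{|Kf(rx)|}\ \text{ on }\Omega,\qquad\varphi=0\ \text{ elsewhere}.$$
Then $V\varphi\lesssim\delta^{-1/2}w$, so $\|\varphi\|_{L^{p,2}(\omega)}\lesssim\delta^{-1/2}w(\mathbb S)^{1/p}$. Since $\varphi$ is integrable with compact support in $\mathbb B$, (8) holds with $s=1$. Thus
$$\delta^{-1}w(E)\lesssim\int_{\mathbb B}\varphi\,\overline{Kf}\,d\nu\le\|\mathcal B\varphi\|_{L^p(\omega)}\|f\|_{L^{p'}(w)}\lesssim\|\mathcal B\|\,\delta^{-1/2}w(\mathbb S),$$
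and the claim follows.

Finally, suppose that $\|\mathcal B\|\le C[\omega]_{A_p}^\gamma$ for all $\omega\in A_p$. Since $[\omega]_{A_p}\ge1$, we may assume $\gamma\ge0$. Let $\delta\to0$ and use (9). Example 1 forces $\gamma\ge1$, and Example 2 forces $\gamma\ge1/(2(p-1))$. This completes the proof of the Theorem. ∎
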